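# A short proof of Byun's theorem on the droplet of a quadratic field with a point charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun determined the support of the planar equilibrium measure for an anisotropic quadratic field with a point charge at the origin. We give a short proof that derives the support, in all regimes at once. The product of two explicit quadratic expressions in the Cauchy transform has no poles and is real on the support, so it is constant off the support. Consequently the boundary of the support lies on a level set of

(equation of a circle) × (equation of an ellipse),

and the level is fixed by the area.

## 1. The theorem and what is new

Write $\zeta=x+iy$ and $dA=dx\,dy/\pi$. Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. For $0\le\tau<1$ and $c\ge0$ put

$$
Q(\zeta)=\frac{|\zeta|^2-\tau\operatorname{Re}\zeta^2}{1-\tau^2}-2c\log|\zeta|
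=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau}-2c\log|\zeta| .
$$

The *equilibrium measure* $\mu$ is the probability measure that minimises

$$
I_Q[\mu]=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)+\int Q\,d\mu .
$$

Its support $S$ is the *droplet*. Set $\tau_c=1/(1+2c)$ and

$$
D=x^2+y^2-(1-\tau^2)c,\qquad
E=1+c-\frac{x^2}{(1+\tau)^2}-\frac{y^2}{(1-\tau)^2}.
$$

**Theorem 1** (Byun [3, Theorem 1.1]). *We have $d\mu=(1-\tau^2)^{-1}\mathbf 1_S\,dA$, where $S$ is as follows.*

*(i) If $\tau\le\tau_c$, then $S=\{D\ge0,\ E\ge0\}$, an ellipse with a disc removed.*

*(ii) If $\tau>\tau_c$, then $S$ is the closure of the interiors of the two real analytic Jordan curves $\pm\sqrt{f}(\mathbb T)$, where*

$$
f(z)=\frac{(1+\tau)(1+2c)}2\,\frac{(1-az)(z-a\tau)^2}{z(z-a)},\qquad a=-\frac1{\sqrt{\tau(1+2c)}} .
$$

In [3] the value $\tau=\tau_c$ is listed under both cases. We cover both descriptions there; see Remark 1.

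### Previous proofs

The proof in [3] starts from a candidate for $S$ and checks the variational equality and inequality, separately in each regime. Case (i) uses the potentials of an ellipse and of a disc. Case (ii) passes to the variable $\zeta^2$, uses the univalence of $f$ outside $\mathbb D$, and computes a Cauchy transform by summing residues over the roots of a cubic. The candidate $f$ is found by a separate conformal mapping calculation, under an assumption on the topology of the droplet.

Byun and Yoo [4] allow the charge to be at any real point. They classify the topology of the droplet using quadrature domains, and they find its shape when it is simply or doubly connected. This includes (i), and it is the description used in the recent paper [5]. For the two-component shape (ii), they refer to [3]. I know of no other proof of (ii).

### What is new

The main contribution is the proof. It needs no candidate and no assumption on the topology or smoothness of $S$. It uses no Riemann map, no univalence and no residues, and no potential is evaluated. Since it works with the true minimiser, there is no variational inequality to verify. The two regimes are distinguished only in an elementary area computation.

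The proof also gives the following description, which I have not found in the literature. For real $k$ let

$$
T_k=\{D>0,\ DE>k\}.
$$

**Theorem 2.** *For all $0\le\tau<1$ and $c\ge0$,*

$$
S=\overline{T_k},\qquad k=\tfrac14\max\{\tau(1+2c)-1,\,0\}^2 .
$$

*If $\tau\ge\tau_c$, put $m=\sqrt{\tau(1+2c)}\ge1$ and $\lambda=\sqrt{(1+\tau)/(2\tau)}$. Then $S=\Psi(\overline{\mathbb D})\cup-\Psi(\overline{\mathbb D})$, where*

$$
\Psi(s+iY)=\lambda\Big(\sqrt{m^2-Y^2}+\tau s+i(1-\tau)Y\Big).
$$

The principle behind Step 1 below is classical. A polynomial in $\zeta$ and the Schwarz function that has no poles and is real on the boundary must be constant. This idea comes from the work of Aharonov and Shapiro [1] and Gustafsson [7] on the algebraic boundaries of quadrature domains; see [9] for the link with droplets. Our observation is that here the polynomial is simply $DE$, and that this determines the droplet.

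### Standard facts used

Let

$$
H(\zeta)=Q(\zeta)-2\int\log|\zeta-z|\,d\mu(z),\qquad G(\zeta)=\int\frac{d\mu(z)}{\zeta-z}.
$$

We use the following facts from the general theory [8, 10], which is also the starting point of [3].

* **(F1)** The minimiser $\mu$ exists and is unique. The set $S$ is compact, $0\notin S$ if $c>0$, and $d\mu=(1-\tau^2)^{-1}\mathbf 1_S\,dA$.
* **(F2)** The logarithmic potential of $\mu$ is $C^1$, so $G$ is continuous on $\mathbb C$. The function $H$ attains its global minimum at every point of $S$.

These facts say nothing about the shape of $S$. For completeness, the appendix deduces them from Frostman's theorem. By (F1), $S$ has area $\pi(1-\tau^2)$. By uniqueness, $\mu$ is symmetric in both coordinate axes, so $G$ is odd.

## 2. Proof of Theorems 1 and 2

Assume $c>0$. The case $c=0$ is treated at the end.

### Step 1. $DE$ is constant on $\partial S$

Put $g=G+c/\zeta$. On $S$ we have $\partial H=0$ by (F2), that is,

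$$
g=\frac{x}{1+\tau}-\frac{iy}{1-\tau}.
$$

Hence $\bar\zeta=\tau\zeta+(1-\tau^2)g$ and $\bar g=\zeta-\tau g$ on $S$. Substitute these into $D=\zeta\bar\zeta-(1-\tau^2)c$ and $E=1+c-g\bar g$. We find that $D=u$ and $E=v$ on $S$, where

$$
u=\tau\zeta^2+(1-\tau^2)\,\zeta G,\qquad v=1-\zeta G+\tau\Big(G+\frac c\zeta\Big)^2 .
$$

The functions $u$ and $v$ are continuous on $\mathbb C\setminus\{0\}$, holomorphic off $S\cup\{0\}$, and real on $S$. Since $G$ is odd, $G=O(\zeta)$ at $0$ and $G=1/\zeta+O(\zeta^{-3})$ at $\infty$. Therefore

$$
u=O(\zeta^2)\quad\text{and}\quad v=O(\zeta^{-2}),\qquad\text{both at }0\text{ and at }\infty. \tag{1}
$$

Let $\Omega$ be a component of the complement of $S$ in the Riemann sphere. Then $\Omega$ contains $0$ or $\infty$. Otherwise $H$ would be strictly subharmonic in the bounded domain $\Omega$ and equal to its global minimum on $\partial\Omega$, contrary to the maximum principle.

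A function that is holomorphic in $\Omega$, continuous on $\overline\Omega$ and real on $\partial\Omega$ is constant, by the maximum principle for its imaginary part. We apply this using (1).

* If $0$ and $\infty$ lie in the same component, then $uv$ is holomorphic there, hence constant.
* If they lie in different components, then $u\equiv u(0)=0$ on the first and $v\equiv v(\infty)=0$ on the second.

In both cases $uv$ equals a single constant $K$ off $S$. By continuity,

$$
DE=K\quad\text{on }\partial S. \tag{2}
$$

### Step 2. $D\ge0$ on $S$

Write $H=h+V$ with $h=|\zeta|^2/(1-\tau^2)-2c\log|\zeta|$. The radial function $h$ is minimal exactly on the circle $\{D=0\}$. The function $V$ is superharmonic in $\mathbb C$, so its minimum over the disc $\{D\le0\}$ is attained at some point $\zeta_0$ of that circle. Thus $H(\zeta)>H(\zeta_0)$ whenever $D(\zeta)<0$. By (F2), no such $\zeta$ lies in $S$.

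### Step 3. The interior $S^\circ$ of $S$ equals $T_K$

By (2), $\partial S$ has zero area, so $S^\circ$ has area $\pi(1-\tau^2)$. Take $\zeta\in S^\circ$. Since $S$ is compact and omits $0$, the ray $\{\sqrt t\,\zeta:t>0\}$ meets $\partial S$ at parameters $t_1<1<t_2$. Let $D_j,E_j$ be the values of $D,E$ at $t_j$. Then $D_jE_j=K$ by (2), and $D_j\ge0$ by Step 2.

Along the ray, $D$ is a strictly increasing affine function of $t$, and $E$ is a strictly decreasing one. So $DE$ is strictly concave in $t$. At $t=1$ we get $DE>K$ and $D>D_1\ge0$. This proves $S^\circ\subset T_K$. Moreover $K\ge0$, because

$$
K(D_2-D_1)=D_1D_2(E_1-E_2)\ge0 .
$$

Since $K\geq0$, the conditions $D>0$ and $E>K/D$ define a convex set in the $(D,E)$-plane. As $D$ and $E$ are affine in $(x^2,y^2)$, the part of $T_K$ in the closed first quadrant is convex in the coordinates $(x^2,y^2)$, and so is connected. It misses $\partial S$ by (2), and it meets $S^\circ$ by symmetry. Hence it lies in $S^\circ$. By symmetry again, $T_K=S^\circ$.

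### Step 4. The level

It now suffices to show that $T_k$ has area $\pi(1-\tau^2)$ for the value of $k$ in Theorem 2. Indeed, one of $T_k$ and $T_K$ contains the other, so they then differ by a null set. Thus $\mu$ is uniform on the open set $T_k$, and $S=\overline{T_k}$.

**The case $\tau\le\tau_c$.** Here $k=0$. The condition $\tau\le\tau_c$ is equivalent to $(1-\tau^2)c\le(1-\tau)^2(1+c)$, which says that the disc $\{D\le0\}$ lies in the ellipse $\{E\ge0\}$. So $T_0$ has area

$$
\pi(1-\tau^2)(1+c)-\pi(1-\tau^2)c=\pi(1-\tau^2).
$$

Its closure is $\{D\ge0,\ E\ge0\}$. This proves Theorem 1(i).

**The case $\tau\ge\tau_c$.** Write $x=\lambda X$ and $y=\lambda(1-\tau)Y$, and put

$$
p=m^2-Y^2,\qquad q=1-Y^2,\qquad R=X^2-p-\tau^2q .
$$

Substituting $c=(m^2-\tau)/(2\tau)$ into the definitions of $D$ and $E$ gives

$$
D=\frac{1+\tau}{2\tau}\big(\tau(p+q)+R\big),\qquad
E=\frac1{2\tau(1+\tau)}\big(\tau(p+q)-R\big).
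$$

Since $k=(p-q)^2/4$, it follows that

$$
4\tau^2(DE-k)=4\tau^2pq-R^2 .
$$

Wherever $DE>k$, the numbers $D$ and $E$ have a common sign, which must be that of $p+q$. There we also have $pq>0$, so this sign is that of $q$. Using $p\ge q$, we obtain

$$
T_k=\big\{q>0,\ |R|<2\tau\sqrt{pq}\,\big\}
=\big\{|Y|<1,\ \sqrt p-\tau\sqrt q<|X|<\sqrt p+\tau\sqrt q\,\big\}.
$$

This is the disjoint union of $\Psi(\mathbb D)$ and $-\Psi(\mathbb D)$. The map $\Psi$ is injective and has constant Jacobian $\lambda^2\tau(1-\tau)=(1-\tau^2)/2$. So $T_k$ has area $\pi(1-\tau^2)$. This proves Theorem 2.

### Step 5. Byun's parametrisation

Let $\tau>\tau_c$, so that $m>1$. Then $\Psi$ is a real analytic diffeomorphism from the strip $|Y|<m$ onto a strip. Hence $\Psi(\mathbb T)$ is a real analytic Jordan curve with interior $\Psi(\mathbb D)$. It remains to identify this curve with $\sqrt f(\mathbb T)$.

For $z\in\mathbb T$ let $\phi=\arg(m+z)\in(-\pi/2,\pi/2)$, and put $w=ze^{-i\phi}=s+iY$. The map $z\mapsto w$ of $\mathbb T$ to itself has degree one, so it is onto. Since $a=-1/m$ and $(1+\tau)(1+2c)/2=\lambda^2m^2$,

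$$
f(z)=\lambda^2\,\frac{m+z}{m+\bar z}\,(m+\tau\bar z)^2=\lambda^2\big(me^{i\phi}+\tau\bar w\big)^2 .
$$

The number $me^{-i\phi}+w=|m+z|$ is real. So $Y=m\sin\phi$, and $me^{i\phi}=\sqrt{m^2-Y^2}+iY$. Therefore $f(z)=\Psi(w)^2$. This proves Theorem 1(ii).

### The case $c=0$

Now $H$ and $v$ have no singularity at $0$. As in Step 1, every component of the complement of $S$ contains $\infty$, and $v\equiv0$ there. So $\partial S\subset\{E=0\}$. Since $S$ is compact and has positive area, $S=\{E\ge0\}=\overline{T_0}$. This completes the proof of both theorems. ∎

## 3. Remarks

**1. The critical value.** At $\tau=\tau_c$ both computations in Step 4 apply. The ellipse with the disc removed is then the union of the two crescents $\pm\Psi(\overline{\mathbb D})$, which touch at two points. Their boundaries $\pm\Psi(\mathbb T)$ are the limits of the curves in (ii) as $\tau\downarrow\tau_c$, and this is the sense in which (ii) holds at $\tau_c$. If one simply sets $a=-1$ in $f$, a zero cancels a pole on $\mathbb T$, and $\pm\sqrt f$ traces only the outer ellipse.

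**2. The squared formulation.** In [3] the theorem is also stated for the field $\widehat Q$ defined by $\widehat Q(\zeta^2)=2Q(\zeta)$. The equivalence is the symmetry reduction of Balogh and Merzi [2]. Squaring gives a bijection $\nu\mapsto\widehat\nu$ from even probability measures to all probability measures, and $I_{\widehat Q}[\widehat\nu]=2I_Q[\nu]$. So the equilibrium measure of $\widehat Q$ is $\widehat\mu$, and its droplet is $\{\zeta^2:\zeta\in S\}$.

**3. A semicircle law.** For $\tau\ge\tau_c$, Step 4 shows that $\mu$ is the law of $\pm\Psi(W)$, where $W$ is uniform on $\mathbb D$ and the sign is fair and independent of $W$. So $\operatorname{Im}\zeta$ has the semicircle distribution of radius $(1-\tau)\sqrt{(1+\tau)/(2\tau)}$, independently of $c$.

**4. The variational inequality.** This is the delicate part of a proof by verification. For case (ii), the arXiv version of [3] deduces it from the assertion that the effective potential has no critical point outside the droplet. That assertion needs amending. For $\tau>\tau_c$ the positive imaginary axis misses $S$, and $H\to\infty$ at both of its ends. Since $H$ is even in $x$, it has a critical point on that half-axis. The proof above does not need to examine such points.

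## Appendix. Proof of (F1) and (F2)

This material is standard. Frostman's theorem [10, Theorem I.1.3] (see also [8, §2]) states that $\mu$ exists, is unique and has compact support. It also gives a constant $\ell$ such that $H\le\ell$ on $S$ and $H\ge\ell$ outside a set of capacity zero. If $c>0$, then $H(0)=+\infty$, so $0\notin S$.

Let $\zeta\in S$ and $r>0$, and take means over the circle of radius $r$ about $\zeta$. Sets of capacity zero have zero length, so the mean of $H$ is at least $\ell\ge H(\zeta)$. The mean of $Q$ is at most $Q(\zeta)+r^2/(1-\tau^2)$. The mean of $\log|\cdot-z|$ is $\log\max\{r,|\zeta-z|\}$. Hence

$$
2\int\log^+\frac r{|\zeta-z|}\,d\mu(z)\le\frac{r^2}{1-\tau^2}.
$$

So every disc of radius $r/2$ centred on $S$ has mass at most $Cr^2$, with $C$ depending only on $\tau$. It follows that $d\mu=\rho\,dA$ with $\rho$ bounded.

The potential of a bounded, compactly supported density lies in $C^1\cap W^{2,2}_{\rm loc}$ [6, Lemma 4.1 and Theorem 9.9]. By continuity $H\ge\ell$ everywhere, which gives (F2). In particular $G-\partial Q=0$ on $S$. The derivatives of a Sobolev function vanish almost everywhere on its zero set [6, Lemma 7.7]. Thus $\rho=\bar\partial G=\bar\partial\partial Q=(1-\tau^2)^{-1}$ almost everywhere on $S$, which gives (F1).
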